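\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\Ch}{\textnormal{Ch}}
\newcommand{\Mod}{\textnormal{Mod}}
\newcommand{\PMod}{\textnormal{PMod}}
\newcommand{\Qcoh}{\textnormal{Qcoh}}
\newcommand{\Inj}{\textnormal{Inj}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\PI}{\class{PI}_{\otimes}}
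\newcommand{\dwPI}{dw\widetilde{\class{PI}}_{\otimes}}
\newcommand{\exPI}{ex\widetilde{\class{PI}}_{\otimes}}
\newcommand{\homc}{\mathit{Hom}}
\newcommand{\Cech}{\check{C}}

\begin{document}

\title[Periodicity theorems for sheaves]{Periodicity theorems for sheaves: Hypercompleteness and a quasi-coherent counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,\OO)$ be any commutative ringed space. We show that all pure acyclic complexes of pure injective $\OO$-modules are contractible if and only if \v{C}ech descent implies hyperdescent for complexes of $\OO$-modules. The same condition is necessary and sufficient for the right orthogonal of the K-flat complexes to be the class of acyclic complexes of pure injectives and, when $\OO$ is coherent, for cotorsion periodicity. On every ringed space, the complexes of pure injectives are the fibrant objects of a monoidal model structure for Lurie's category of not necessarily hypercomplete sheaves. For regular $\OO$, this category is the homotopy category of injectives. For quasi-coherent sheaves we find a different obstruction: pure periodicity and cotorsion periodicity, both known for quasi-compact semiseparated schemes, fail on infinite-dimensional projective space. We also show that Becker coacyclicity is not Zariski local.
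\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A periodicity theorem deduces a property of the cycles of an unbounded acyclic complex from the same property of its components. The subject began with Benson and Goodearl~\cite{BG} and Neeman~\cite{Neeman}, and we are concerned with two of its later results for modules over a ring. \emph{Pure periodicity}, due to \v{S}t'ov\'{\i}\v{c}ek~\cite{Stovicek}, says that a pure acyclic complex of pure injectives is contractible. \emph{Cotorsion periodicity}, due to Bazzoni, Cort\'es-Izurdiaga and Estrada~\cite{BCE}, says that an acyclic complex of cotorsion modules has cotorsion cycles. Closely related is Emmanouil's theorem~\cite{Emmanouil} that the right orthogonal of the K-flat complexes is given by the acyclic complexes of pure injectives.

All three results extend to quasi-coherent sheaves on a quasi-compact semiseparated scheme. For cotorsion periodicity this is due to Christensen, Estrada and Thompson~\cite{CET}, with another proof by Positselski and \v{S}t'ov\'{\i}\v{c}ek~\cite{PS}. The other two are the main geometric result of Estrada, Gillespie and Odaba\c{s}\i~\cite[Theorem~6.6]{EGO}. These last authors look for conditions under which Emmanouil's theorem holds in a monoidal Grothendieck category, and they give a sufficient one. Each of these proofs uses a finite affine covering. In this paper we determine exactly when pure periodicity and Emmanouil's theorem hold on a ringed space, and we show that for quasi-coherent sheaves all three results fail without quasi-compactness.

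On a ringed space the answer comes from homotopy theory. An unbounded complex of presheaves may satisfy descent for all open coverings, have acyclic stalks, and still have nonzero cohomology; see~\cite[Appendix~A]{DHI} and~\cite[Section~6.5.4]{HTT} for this phenomenon. Call $(X,\OO)$ \emph{hypercomplete} if this never happens for $\OO$-modules. Theorem~\ref{theorem-main} says that, for an arbitrary commutative ringed space, pure periodicity and Emmanouil's theorem are each equivalent to hypercompleteness. Cotorsion periodicity always implies hypercompleteness, and we prove the converse when $\OO$ is coherent. It follows that all three theorems hold for abelian sheaves on manifolds and for modules on complex analytic spaces. All three fail for abelian sheaves on the Hilbert cube, and for the category of all $\OO$-modules on the affine scheme $\mathbb{A}^\infty$.

The link between the two subjects is that complexes of pure injectives naturally describe Lurie's category of sheaves, which in general is larger than the derived category. Theorem~\ref{theorem-model} gives a monoidal abelian model structure for Lurie's category in which they are the fibrant objects. When $\OO$ is regular, Theorem~\ref{theorem-KInj} identifies Lurie's category with the homotopy category of injective sheaves. In particular, on any topological space, sheaves with values in $\class{D}(\Z)$ are complexes of injective abelian sheaves up to homotopy.

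Finally, Section~\ref{sec-qcoh} treats quasi-coherent sheaves. Here periodicity holds on every affine open set, so any obstruction has to be global. Theorem~\ref{theorem-qcoh} produces, on $\mathbb{P}^\infty=\Proj k[x_1,x_2,\dots]$, a pure acyclic complex of pure injective quasi-coherent sheaves having a cycle that is not even cotorsion. It also gives a separated scheme carrying a locally contractible complex that is not coacyclic in Becker's sense. For positive results on the locality of coacyclicity, see~\cite[Section~A.2]{Positselski}. The proof constructs a cohomology theory which commutes with direct limits, although the scheme is not quasi-compact, and which is nonzero on the Koszul complex of the coordinates.

\section{Coacyclic complexes and periodicity}\label{sec-coacyclic}

In this section $\class{G}$ is either the category $\Mod(\OO)$ of sheaves of modules on a ringed space, or the category $\Qcoh(X)$ of quasi-coherent sheaves on a separated scheme. All rings are commutative, and differentials raise degree. We write $\homc$ for the total Hom complex and $\sigma_{\geq r}$ for the brutal truncation. A \emph{disk} on $M$ is a complex $M\xrightarrow{1}M$ in two consecutive degrees.

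Purity in $\class{G}$ always means $\otimes$-purity. It is the same as purity on all stalks, since each module over $\OO_x$ is the stalk at $x$ of an object of $\class{G}$. An object is \emph{flat} if its stalks are flat, and $C$ is \emph{cotorsion} if $\Ext^1_{\class{G}}(F,C)=0$ for all flat $F$. A short exact sequence ending in a flat object is pure, so pure injective objects are cotorsion.

We follow the notation of~\cite{EGO}. Thus $\Ch(\class{G})_\otimes$ is the category of complexes with the degreewise pure exact structure, and $\PI$ is the class of pure injective objects. The classes of acyclic, pure acyclic and K-flat complexes are $\class{E}$, $\class{E}_\otimes$ and $\class{KF}$. Recall that $F$ is K-flat if $F\otimes-$ preserves acyclic complexes~\cite{Spaltenstein}. Given a class $\class{Y}$ of objects, $dw\widetilde{\class{Y}}$ consists of the complexes with components in $\class{Y}$, and $ex\widetilde{\class{Y}}=\class{E}\cap dw\widetilde{\class{Y}}$.

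We need three cases of~\cite[Theorem~6.3]{EGO}. The description of the left class comes from the proof of that theorem and~\cite[Corollary~2.15]{SS}. For the cotorsion pair in (c), see~\cite{Gillespie}.

\begin{theorem}[\cite{EGO}]\label{theorem-EGO}
Let $(\class{X},\class{Y})$ be one of the following cotorsion pairs.
\begin{enumerate}
\item[(a)] $(\class{G},\Inj)$, for the abelian exact structure.
\item[(b)] $(\class{G},\PI)$, for the pure exact structure.
\item[(c)] The flat and the cotorsion sheaves in $\Mod(\OO)$, for the abelian exact structure.
\end{enumerate}
Then $({}^\perp dw\widetilde{\class{Y}},dw\widetilde{\class{Y}})$ is a complete cotorsion pair for the corresponding degreewise exact structure on $\Ch(\class{G})$. Its left class consists of the direct summands of transfinite extensions of disks on objects of $\class{X}$. This class is closed under direct limits and is thick among complexes with components in $\class{X}$. For $W$ in this class and $Y\in dw\widetilde{\class{Y}}$, the complex $\homc(W,Y)$ is acyclic.
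\end{theorem}

Write $\class{W}$ for the left class in case (a); these are the \emph{coacyclic} complexes in the sense of Becker~\cite{Becker}. Write $\class{W}_\otimes$ for the left class in case (b). Both contain the contractible complexes, and the description by disks gives
$$\class{W}_\otimes\subseteq\class{W}\subseteq\class{E},\qquad \class{W}_\otimes\subseteq\class{E}_\otimes .$$
Completeness and orthogonality give equivalences
\begin{equation}\label{eq-quotients}
K(\Inj)\cong K(\class{G})/\class{W},\qquad K(\PI)\cong K(\class{G})/\class{W}_\otimes .
\end{equation}

\begin{definition}
We say that $\class{G}$ satisfies \emph{pure periodicity} if every pure acyclic complex of pure injectives is contractible. It satisfies \emph{cotorsion periodicity} if every acyclic complex of cotorsion objects has cotorsion cycles.
\end{definition}

\begin{lemma}\label{lemma-periodicity}
Pure periodicity holds if and only if $\class{W}_\otimes=\class{E}_\otimes$, that is, if and only if $(\class{E}_\otimes,\dwPI)$ is a complete cotorsion pair in $\Ch(\class{G})_\otimes$.
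\end{lemma}

\begin{proof}
Given $E\in\class{E}_\otimes$, choose a degreewise pure sequence $0\to E\to Y\to W\to0$ with $Y\in\dwPI$ and $W\in\class{W}_\otimes$. Then $Y$ is pure acyclic. If it is contractible, thickness gives $E\in\class{W}_\otimes$. Conversely, the identity of a complex in $\class{W}_\otimes\cap\dwPI$ is null homotopic.
\end{proof}

To recognize complexes outside of $\class{W}$ we use the following device. A \emph{test functor} is a functor from $\Ch(\class{G})$ to graded abelian groups which takes short exact sequences to long exact sequences, commutes with direct limits, and vanishes on disks. By Theorem~\ref{theorem-EGO} and transfinite induction, \emph{a test functor vanishes on $\class{W}$}.

\section{Complexes of flasque sheaves and \v{C}ech descent}\label{sec-descent}

From here through Section~\ref{sec-main}, $(X,\OO)$ is an arbitrary ringed space. Let $\PMod(\OO)$ be the category of presheaves of $\OO$-modules, and let $P\mapsto aP$ be sheafification. For $U$ open, let $\Op_U$ be the presheaf with $\Op_U(V)=\OO(V)$ if $V\subseteq U$, and $\Op_U(V)=0$ otherwise. These are finitely generated projective generators of $\PMod(\OO)$. The sheaves $\OO_U=a\Op_U$ are flat generators of $\Mod(\OO)$. A complex $P$ is \emph{sectionwise acyclic} if every $P(U)$ is acyclic.

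Let $\class{U}=(U_\alpha)_{\alpha<\lambda}$ be a well-ordered family of open sets with union $U$. The complex
$$B(\class{U})=\Bigl(\cdots\to\bigoplus_{\alpha<\beta}\Op_{U_\alpha\cap U_\beta}\to\bigoplus_\alpha\Op_{U_\alpha}\to\Op_U\Bigr)$$
is a projective resolution of the presheaf $T_{\class{U}}=\Op_U/\sum_\alpha\Op_{U_\alpha}$. Indeed, its value on $V\subseteq U$ is the augmented chain complex, with coefficients in $\OO(V)$, of the simplex with vertex set $\{\alpha\mid V\subseteq U_\alpha\}$. For a complex of presheaves $P$, the complex $\Cech_+(\class{U},P)=\homc(B(\class{U}),P)$ is the product totalization of the augmented \v{C}ech bicomplex. We say that $P$ \emph{satisfies descent} if all $\Cech_+(\class{U},P)$ are acyclic.

Let $\Sh(X,\OO)$ be the full subcategory of $\class{D}(\PMod(\OO))$ formed by the complexes satisfying descent. This is the homotopy category of Lurie's $\infty$-category of sheaves of $\OO$-modules~\cite[Section~2.1]{SAG}. Our proofs use only the description just given.

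By definition, $\Sh(X,\OO)$ is the right orthogonal of the localizing subcategory $\class{N}$ of $\class{D}(\PMod(\OO))$ generated by the set of presheaves $T_{\class{U}}$. By~\cite{AJS}, the class $\class{N}$ is closed under direct limits of complexes, and Bousfield localization gives
$$\Sh(X,\OO)\cong\class{D}(\PMod(\OO))/\class{N}.$$
Call a chain map a \emph{\v{C}ech equivalence} if its cone lies in $\class{N}$. Such a map is a quasi-isomorphism on stalks. If its source and target satisfy descent, it is a quasi-isomorphism on the sections over every open set.

\begin{definition}
The ringed space $(X,\OO)$ is \emph{hypercomplete} if every complex of presheaves of $\OO$-modules that satisfies descent and has acyclic stalks is sectionwise acyclic.
\end{definition}

Equivalently, sheafification $\Sh(X,\OO)\to\class{D}(\Mod(\OO))$ is an equivalence. This holds whenever the $\infty$-topos of $X$ is hypercomplete, but our condition involves only $\OO$-modules.

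\begin{lemma}\label{lemma-flasque}
Every complex $Y$ of flasque sheaves satisfies descent.
\end{lemma}

\begin{proof}
We use induction on the length $\lambda$ of $\class{U}$. For $\beta\leq\lambda$, put $V_\beta=\bigcup_{\alpha<\beta}U_\alpha$ and $C_\beta=\Cech_+((U_\alpha)_{\alpha<\beta},Y)$. Since the $Y^n$ are flasque sheaves, the $C_\beta$ form a continuous inverse system with surjective transition maps, and $C_0=0$. It therefore suffices to show that each $C_{\beta+1}\to C_\beta$ has acyclic kernel. This kernel is the product totalization of
$$A\to Y(U_\beta)\to\prod_{\alpha<\beta}Y(U_\alpha\cap U_\beta)\to\cdots,$$
where
$$A=\ker\bigl(Y(V_{\beta+1})\to Y(V_\beta)\bigr)=\ker\bigl(Y(U_\beta)\to Y(U_\beta\cap V_\beta)\bigr).$$
By flasqueness, $Y(U_\beta)/A=Y(U_\beta\cap V_\beta)$. So dividing out the contractible subcomplex $A\to A$ leaves a shift of $\Cech_+((U_\alpha\cap U_\beta)_{\alpha<\beta},Y)$. This is acyclic, since $\beta<\lambda$.
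\end{proof}

Let $\class{Z}$ be the class of complexes of sheaves which lie in $\class{N}$ when regarded as complexes of presheaves. By Lemma~\ref{lemma-flasque}, a complex of flasque sheaves is in $\class{Z}$ exactly when it is sectionwise acyclic. Part (1) of the next lemma is the additive form of a result in~\cite[Appendix~A]{DHI}.

\begin{lemma}\label{lemma-Z}
The following statements hold.
\begin{enumerate}
\item For every complex of presheaves $P$, the map $P\to aP$ is a \v{C}ech equivalence.
\item A monomorphism (resp.\ epimorphism) of complexes of sheaves is a \v{C}ech equivalence if and only if its cokernel (resp.\ kernel) lies in $\class{Z}$.
\item The class $\class{Z}$ is thick in $\Ch(\Mod(\OO))$, is closed under direct limits, and contains $\class{W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a presheaf with $aM=0$. Each section of $M$ vanishes on some covering, so $M$ is a quotient of a direct sum of presheaves $T_{\class{U}}$. The kernel again has zero sheafification. Hence $M$ has a left resolution by such direct sums, and $M\in\class{N}$. Any complex with zero sheafification is a direct limit of bounded subcomplexes, so it too lies in $\class{N}$. Applying this to the kernel and cokernel of $P\to aP$ proves (1).

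Cokernels and direct limits of sheaves are the sheafifications of those formed in presheaves. So by (1), a short exact sequence of complexes of sheaves gives an exact triangle in $\class{D}(\PMod(\OO))/\class{N}$, and $\class{Z}$ is closed under direct limits. This proves (2) and thickness. As $\class{Z}$ contains the disks, Theorem~\ref{theorem-EGO} gives $\class{W}\subseteq\class{Z}$.
\end{proof}

The sheaves of interest to us are flasque. For a sheaf $I$, an open set $U$ and an $\OO(U)$-module $N$, let $I^N$ be the sheaf of $\OO|_U$-modules given by
$$I^N(V)=\Hom_{\OO(U)}(N,I(V))=\Hom(\OO_V\otimes_{\OO(U)}N,I),\qquad V\subseteq U.$$
The second half of the next lemma is due to Prest and Sl\'avik~\cite[Section~2]{PrestSlavik}.

\begin{lemma}\label{lemma-PI-flasque}
Cotorsion sheaves are flasque. If $I$ is pure injective, then every $I^N$ is flasque.
\end{lemma}

\begin{proof}
For $V\subseteq U$, the cokernel of $\OO_V\to\OO_U$ is flat. Moreover, the map $\OO_V\otimes_{\OO(U)}N\to\OO_U\otimes_{\OO(U)}N$ is a split monomorphism on every stalk.
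\end{proof}

We can now describe Lurie's category by cotorsion pairs.

\begin{theorem}\label{theorem-model}
For any ringed space there is a Hovey triple $(\class{Q},\class{Z},\dwPI)$ on $\Ch(\Mod(\OO))_\otimes$. The corresponding model structure is monoidal, its weak equivalences are the \v{C}ech equivalences, and its homotopy category is
$$K(\Mod(\OO))/\class{Z}\cong\Sh(X,\OO).$$
\end{theorem}

\begin{proof}
Take a generating set of disks that cogenerates $(\class{W}_\otimes,\dwPI)$, and add all shifts of the sheaves $\OO_U$. The right orthogonal of this set consists of the sectionwise acyclic complexes in $\dwPI$, so it is $\class{Z}\cap\dwPI$. By~\cite[Lemma~2.1]{EGO} we obtain a complete cotorsion pair $(\class{Q},\class{Z}\cap\dwPI)$, in which $\class{Q}$ consists of the summands of transfinite pure extensions of members of our set.

Clearly $\class{W}_\otimes\subseteq\class{Q}\cap\class{Z}$. For the reverse inclusion, let $G\in\class{Q}\cap\class{Z}$ and choose a degreewise pure sequence $0\to Y\to W\to G\to0$ with $Y\in\dwPI$ and $W\in\class{W}_\otimes$. Then $Y\in\class{Z}$ by thickness, so the sequence splits and $G\in\class{W}_\otimes$. Thus we have a Hovey triple, and a model structure by~\cite[Theorem~2.2]{Hovey}. By Lemma~\ref{lemma-Z}(2), trivial cofibrations are \v{C}ech equivalences, and a fibration is trivial exactly when it is a \v{C}ech equivalence. Factoring an arbitrary map identifies the weak equivalences.

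By Lemma~\ref{lemma-Z}(1), sheafification and inclusion become inverse equivalences between complexes of presheaves and complexes of sheaves once \v{C}ech equivalences are inverted. This identifies the homotopy category.

Tensoring with a complex preserves contractible complexes and transfinite pure extensions, so $\class{W}_\otimes$ is a tensor ideal. Since $\OO_U\otimes\OO_V=\OO_{U\cap V}$, it follows in the same way that $\class{Q}$ is closed under tensor products. Also $\OO\in\class{Q}$, and all cofibrations are pure. These are the conditions of~\cite[Theorem~7.2]{Hovey}.
\end{proof}

\section{Contractibility of complexes of pure injective sheaves}\label{sec-contractible}

Pure acyclicity is a condition on stalks. We now show that the corresponding condition on sections forces contractibility, with no hypothesis on the space. The reason is that a finitely presented presheaf involves only finitely many open sets, and this provides a finite resolution.

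\begin{proposition}\label{prop-key}
Let $Y$ be a complex of pure injective $\OO$-modules. If $Y(U)$ is a pure acyclic complex of $\OO(U)$-modules for every open set $U$, then $Y$ is contractible.
\end{proposition}

\begin{proof}
We first show that $\homc(M,Y)$ is acyclic for each finitely presented presheaf $M$. Write $M$ as the cokernel of a map between finite direct sums of presheaves $\Op_U$. Choose a finite set $\Lambda$ of open sets which is closed under intersections and contains $X$ and all the sets $U$ that occur. For an open set $V$, let $V'$ be the smallest member of $\Lambda$ containing $V$. Then
\begin{equation}\label{eq-base-change}
M(V)=\OO(V)\otimes_{\OO(V')}M(V'),
\end{equation}
since this is true for $\Op_U$ with $U\in\Lambda$, and both sides are right exact in $M$.

Form the bar complex
$$B_p=\bigoplus_{U_0\subsetneq\cdots\subsetneq U_p\text{ in }\Lambda}\Op_{U_0}\otimes_{\OO(U_p)}M(U_p).$$
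Its differential is the alternating sum of the maps omitting one $U_i$. Omitting $U_0$ uses the inclusion $\Op_{U_0}\to\Op_{U_1}$, and omitting $U_p$ uses the restriction $M(U_p)\to M(U_{p-1})$. There is an evident augmentation $B_0\to M$. On evaluating at $V$, the chains that contribute are those with $V'\subseteq U_0$. The augmented complex $B_\bullet(V)\to M(V)$ then has an $\OO(V)$-linear contraction. It sends $M(V)$ to the summand indexed by $V'$, using~\eqref{eq-base-change}; it prefixes $V'$ to a chain with $U_0\neq V'$; and it is zero on the other chains.

The stalks of the augmented complex are direct limits of contractible complexes, so its sheafification is pure acyclic. Since each $Y^n$ is a pure injective sheaf, we get an exact sequence of complexes
$$0\to\homc(M,Y)\to\homc(B_0,Y)\to\cdots\to\homc(B_{|\Lambda|-1},Y)\to0.$$
Each $\homc(B_p,Y)$ is a finite direct sum of complexes
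$$\Hom_{\OO(U_0)}\bigl(\OO(U_0)\otimes_{\OO(U_p)}M(U_p),\,Y(U_0)\bigr).$$
These are acyclic, because $M(U_p)$ is finitely presented and $Y(U_0)$ is pure acyclic. So $\homc(M,Y)$ is acyclic.

The same now follows when $M$ is a bounded complex of finitely presented presheaves. Every chain map from such an $M$ to $Y$ therefore factors through the contractible complex $\Cone(1_M)$. These complexes $M$ are the finitely presented objects of the locally finitely presented category $\Ch(\PMod(\OO))$. By Lenzing's factorization criterion~\cite[Section~4.1]{CB}, the complex $Y$ is a direct limit of contractible complexes of presheaves. Sheafifying, it is a direct limit of contractible complexes of sheaves. Hence $Y\in\class{W}_\otimes$ by Theorem~\ref{theorem-EGO}, and $1_Y$ is null homotopic.
\end{proof}

As a first application, call $\OO$ \emph{regular} if, for every open $U$, each finitely presented $\OO|_U$-module locally has a finite resolution by summands of finite free modules. Examples are the constant sheaf $\Z$, or a constant field, on any space, and the structure sheaf of a complex manifold or of a regular locally noetherian scheme.

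\begin{theorem}\label{theorem-KInj}
If $\OO$ is regular, then $\class{Z}=\class{W}$, and the inclusion of sheaves in presheaves induces an equivalence $K(\Inj)\cong\Sh(X,\OO)$.
\end{theorem}

\begin{proof}
Let $G\in\class{Z}$, and choose $0\to G\to Y\to W\to0$ with $Y$ a complex of injectives and $W\in\class{W}$. Then $Y\in\class{Z}$, so $Y$ is sectionwise acyclic. Let $N$ be a finitely presented $\OO(U)$-module. There is a covering of $U$ such that, for every open $V$ contained in one of its members, $\OO_V\otimes_{\OO(U)}N$ has a finite resolution by summands of finite sums of copies of $\OO_V$. Since the $Y^n$ are injective and $Y(V)$ is acyclic, $Y^N(V)$ is acyclic for these $V$. By Lemmas~\ref{lemma-PI-flasque} and~\ref{lemma-flasque}, the complex $Y^N$ satisfies descent, so $Y^N(U)$ is acyclic.

Thus every $Y(U)$ is pure acyclic. By Proposition~\ref{prop-key}, $Y$ is contractible, and so $G\in\class{W}$. The equivalence follows from~\eqref{eq-quotients} and Theorem~\ref{theorem-model}.
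\end{proof}

\section{Periodicity and K-flatness on ringed spaces}\label{sec-main}

We come to the main result on ringed spaces.

\begin{theorem}\label{theorem-main}
The following are equivalent for any ringed space $(X,\OO)$.
\begin{enumerate}
\item $(X,\OO)$ is hypercomplete.
\item Every acyclic complex of flasque $\OO$-modules has flasque cycles.
\item Every acyclic complex of injective $\OO$-modules is sectionwise acyclic.
\item $\Mod(\OO)$ satisfies pure periodicity.
\item $(\class{KF},\exPI)$ is a complete cotorsion pair in $\Ch(\Mod(\OO))_\otimes$.
\end{enumerate}
These conditions are implied by the following one, and are equivalent to it when $\OO$ is a coherent sheaf of rings.
\begin{enumerate}
\item[(6)] $\Mod(\OO)$ satisfies cotorsion periodicity.
\end{enumerate}
\end{theorem}

\begin{proof}
An acyclic complex $Y$ of flasque sheaves has flasque cycles if and only if it is sectionwise acyclic. Indeed, $H^n(Y(U))=H^1(U,Z^{n-1}Y)$, which gives one direction. In the other direction, $Z^{n}Y$ is a presheaf quotient of the flasque sheaf $Y^{n-1}$. So (1)$\implies$(2) follows from Lemma~\ref{lemma-flasque}, and (2)$\implies$(3) is clear. By Lemma~\ref{lemma-PI-flasque} we also get (6)$\implies$(3).

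(3)$\implies$(1). Let $P$ satisfy descent and have acyclic stalks. Embed $aP$ in a complex of injectives $I$ with cokernel in $\class{W}$. Then $I$ is acyclic, hence sectionwise acyclic. By Lemma~\ref{lemma-Z}, the map $P\to I$ is a \v{C}ech equivalence between complexes satisfying descent. So $P$ is sectionwise acyclic.

(3)$\implies$(4). Let $j\colon U\to X$ be an open inclusion and $G$ an acyclic complex of flasque $\OO|_U$-modules. We claim that $G(U)$ is acyclic. Choose $0\to j_!G\to I\to W\to0$ with $I$ a complex of injectives and $W$ coacyclic. Then $I(U)$ is acyclic by (3). Restriction to $U$ preserves disks and transfinite extensions, so $W|_U$ is coacyclic. Thus $G\to I|_U$ is a \v{C}ech equivalence between complexes of flasque sheaves on $U$, which proves the claim.

Now let $Y$ be a pure acyclic complex of pure injectives, and $N$ a finitely presented $\OO(U)$-module. The stalk of $Y^N$ at $x\in U$ is $\Hom_{\OO_x}(\OO_x\otimes_{\OO(U)}N,Y_x)$, which is acyclic. By Lemma~\ref{lemma-PI-flasque} the claim applies to $Y^N$, so $\Hom_{\OO(U)}(N,Y(U))$ is acyclic. Proposition~\ref{prop-key} shows that $Y$ is contractible.

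(4)$\implies$(5). Since $\Mod(\OO)$ has flat generators, \cite[Theorems~4.2 and~5.4]{EGO} say that $(\class{KF},\class{E}\cap\class{E}_\otimes^\perp)$ is a complete cotorsion pair in $\Ch(\Mod(\OO))_\otimes$. By Lemma~\ref{lemma-periodicity}, $\class{E}_\otimes^\perp=\dwPI$.

(5)$\implies$(3). All shifts of $\OO_U$ are K-flat. So $Y(U)=\homc(\OO_U,Y)$ is acyclic for every $Y\in\exPI$.

It remains to deduce (6) from (1)--(5) when $\OO$ is coherent. We first check that a flat cotorsion sheaf $F$ is then pure injective. Let $F_y^{++}$ be the double character module of the stalk $F_y$. It is pure injective, and it is flat because the ring $\OO_y$ is coherent. The sheaf $G$ with $G(V)=\prod_{y\in V}F_y^{++}$ is pure injective, being a product of skyscraper sheaves of pure injective modules. The map $F\to G$ is pure, since each composite $F_x\to G_x\to F_x^{++}$ is.

Moreover $G$ is flat. To see this, suppose that $\sum_i r_ig_i=0$ near $x$. By coherence, on some neighborhood $V$ of $x$ the sheaf of relations among the $r_i$ is generated by finitely many sections $(b_{ij})_i$. For each $y\in V$, flatness of $F_y^{++}$ gives $g_i(y)=\sum_jb_{ij}h_j(y)$ with $h_j(y)\in F_y^{++}$. So $g_i=\sum_jb_{ij}h_j$ in $G(V)$, which verifies the equational criterion for $G_x$. Hence $G/F$ is flat, and the cotorsion sheaf $F$ is a summand of $G$.

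Let $Y$ be an acyclic complex of cotorsion sheaves, and let $F$ now be any flat sheaf. Choose a resolution $P\to F$ by direct sums of sheaves $\OO_U$. Each $\homc(P^n,Y)$ is acyclic by (2) and Lemma~\ref{lemma-PI-flasque}. So $\homc(P,Y)$ is acyclic, as the limit of the surjective tower of acyclic complexes $\homc(\sigma_{\geq-r}P,Y)$. The cone $E$ of $P\to F$ is a pure acyclic complex of flat sheaves. Case (c) of Theorem~\ref{theorem-EGO} gives an exact sequence $0\to E\to C\to W\to0$ in which $C$ has cotorsion components, $W$ is a pure acyclic complex of flat sheaves, and $\homc(W,Y)$ is acyclic. Then $C$ is a pure acyclic complex of flat cotorsion sheaves, so it is contractible by (4). The exact sequence
$$0\to\homc(W,Y)\to\homc(C,Y)\to\homc(E,Y)\to0$$
shows that $\homc(E,Y)$ is acyclic, and therefore so is $\homc(F,Y)$. Finally, $\Ext^1(F,Z^nY)\cong H^{n+1}\homc(F,Y)=0$.
\end{proof}

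Condition (2) is easy to verify in finite dimension.

\begin{corollary}\label{corollary-finite}
Suppose that $X$ is covered by open sets, each having a basis that is closed under finite intersections and consists of open sets of finite cohomological dimension. Then, for every sheaf of rings $\OO$, conditions \textnormal{(1)--(5)} hold. With $\class{G}=\Mod(\OO)$ there are equivalences
$$K(\class{G})/\class{E}_\otimes\cong K(\PI),\quad K(\class{G})/\class{KF}\cong K_{ac}(\PI),\quad\class{D}(\class{G})\cong K(\class{KF}\cap\dwPI).$$
If $\OO$ is coherent, cotorsion periodicity holds as well.
\end{corollary}

\begin{proof}
Let $Y$ be an acyclic complex of flasque sheaves. If $V$ has cohomological dimension at most $d$, then $H^n(Y(V))=H^{d+1}(V,Z^{n-d-1}Y)=0$. Descent extends this first to the open subsets of the members of the covering, and then to all open sets. This proves (2). The equivalences follow from~\eqref{eq-quotients} and the model structures of~\cite[Theorems~4.2 and~5.4]{EGO}, whose fibrant objects are now $\exPI$ and $\dwPI$.
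\end{proof}

The corollary applies to topological manifolds and to complex analytic spaces. By~\cite{Scheiderer}, it also applies to schemes that are locally of finite Krull dimension. In infinite dimension the conditions can fail. The first space below is Lurie's example of a space that is not hypercomplete~\cite[Section~6.5.4]{HTT}, and the second is an algebraic version of it.

\begin{example}\label{example-cube}
Let $(X,\OO)$ be the Hilbert cube $[0,1]^{\mathbb N}$ with $\OO=\Z$, or $\Spec k[t_1,t_2,\dots]$ with its structure sheaf, where $k$ is a field. Then all six conditions of Theorem~\ref{theorem-main} fail.

In both cases sheaf cohomology on $X$ commutes with direct limits, so $h(G)=\varinjlim_r\mathbb{H}^*(X,\sigma_{\geq-r}G)$ is a test functor. Let $U_i$ be the open set where the coordinate $t_i$ differs from $0$ and $1$. The resolution
$$0\to\Z_{U_i}\to\Z\to\Z_{\{t_i=0\}}\oplus\Z_{\{t_i=1\}}\to0$$
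and the section $(0,1)$ define a class $c_i\in H^1(X,\Z_{U_i})$. Put $U=U_1\cap\dots\cap U_r$, and let $A$ be an abelian group. Tensoring these resolutions resolves $A_U$ by constant sheaves on faces. The faces are contractible compacta in the first case and irreducible in the second, so these sheaves have no higher cohomology. Taking sections gives $H^r(X,A_U)=A$, naturally in $A$, and $c_1\cup\dots\cup c_r=\pm1$ for $A=\Z$. The image of this product in $H^r(X,\OO_U)$ is nonzero. For the scheme, this is seen by mapping $\OO_U$ to $A_U$, with $A$ the function field.

Represent the image of $c_i$ by a locally split extension $0\to\OO_{U_i}\to E_i\to\OO\to0$. Splicing gives a pure acyclic complex
$$E=(\cdots\to\OO_{U_1\cap U_2}\otimes E_3\to\OO_{U_1}\otimes E_2\to E_1\to\OO\to0),$$
with $\OO$ in degree $0$. The section $1$ of $\OO$ maps to $\pm c_1\cup\dots\cup c_r$ in $\mathbb{H}^0(X,\sigma_{\geq-r}E)=H^r(X,\OO_U)$. Thus $h(E)\neq0$, so $E\notin\class{W}$, and pure periodicity fails by Lemma~\ref{lemma-periodicity}.
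\end{example}

\section{Failure of periodicity for quasi-coherent sheaves}\label{sec-qcoh}

On the affine scheme of Example~\ref{example-cube}, the quasi-coherent sheaves do satisfy both periodicity theorems. Among separated schemes, a quasi-coherent counterexample cannot be quasi-compact. But then cohomology need not commute with direct limits, and we lose the test functor used above. We will repair it by inverting an infinite sequence of operators of negative degree.

Fix a nonzero ring $k$, and put $R=k[x_1,x_2,\dots]$.

\subsection{A nilpotence lemma}

Let $N_i=k[x_i,x_i^{-1}]/k[x_i]$, and let $S_i=k[x_i]\ltimes N_i$ be the trivial square-zero extension. This is a standard example of a ring with unbounded $x_i$-power torsion. Form the $R$-algebra
$$S=\varinjlim_n\,S_1\otimes_k\cdots\otimes_kS_n.$$
Write $a_i\in N_i\subseteq S$ for the class of $x_i^{-1}$, so that $x_ia_i=0$. Let $K$ be the Koszul DG algebra over $S$, with exterior generators $e_1,e_2,\dots$ of degree $-1$ and $de_i=x_i$. It is the union of the subalgebras $K_n$ generated by $e_1,\dots,e_n$. Each $\theta_i=a_ie_i$ is a cycle of degree $-1$.

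For a complex $C$ of $S$-modules, define
$$T(C)=\varinjlim\Bigl(H^{*}(K\otimes_SC)\xrightarrow{\theta_1}H^{*-1}(K\otimes_SC)\xrightarrow{\theta_2}H^{*-2}(K\otimes_SC)\xrightarrow{\theta_3}\cdots\Bigr).$$
The functor $T$ commutes with direct limits, takes short exact sequences to long exact sequences, and vanishes on contractible complexes.

\begin{lemma}\label{lemma-nonzero}
$T(K)\neq0$.
\end{lemma}

\begin{proof}
In any boundary of $K$, the coefficient of $e_n\cdots e_1$ lies in the ideal $J=(x_{n+1},x_{n+2},\dots)$ of $S$. Since $S_j/x_jS_j=k$, we have $S/J=S_1\otimes_k\cdots\otimes_kS_n$, and $a_1\cdots a_n$ is nonzero in this ring. So $\theta_n\cdots\theta_1$ is not a boundary. Multiplication $K\otimes_SK\to K$ is a chain map, so $\theta_n\cdots\theta_1\otimes1$ is not a boundary either. Thus $1\otimes1$ has nonzero image in $T(K)$.
\end{proof}

\begin{lemma}\label{lemma-nilpotence}
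Let $\class{A}$ be an $S$-linear Grothendieck category, and let $Q^\bullet$ be a bounded below complex of $S$-linear functors $\class{A}\to\Mod(S)$. For a bounded below complex $G$ in $\class{A}$, let $Q(G)$ be the total complex of $Q^\bullet(G^\bullet)$. Suppose that $Q(S[x_i^{-1}]\otimes_SM)$ is acyclic for all $i$ and all $M\in\class{A}$. Then $T(Q(G))=0$ for every bounded below complex $G$.
\end{lemma}

\begin{proof}
With the usual sign rule, $Q$ is an $S$-linear DG functor between categories of bounded below complexes. In particular $Q(K_n\otimes_SG)=K_n\otimes_SQ(G)$, compatibly with the action of $K_n$ and with the inclusions $K_m\subseteq K_n$.

Let $\Gamma_i$ be the complex $Su\to S[x_i^{-1}]v$, with $u$ in degree $0$ and $du=v$. Let $\pi_i\colon\Gamma_i\to S$ be the projection onto degree $0$. The $k[x_i]$-linear map $k[x_i,x_i^{-1}]\to N_i\subseteq S$ extends to an $S$-linear map $S[x_i^{-1}]\to S$ sending $1$ to $0$. It therefore defines a closed morphism $\phi_i\colon\Gamma_i\to S$ of degree $-1$, with $\phi_i(u)=0$ and $\phi_i(x_i^{-1}v)=a_i$.

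The map $\pi_i\otimes G$ is degreewise split, and its kernel is a shift of $S[x_i^{-1}]\otimes_SG$. The hypothesis implies that $Q$ takes this kernel to an acyclic complex, because the double complex involved is bounded below in both directions. So $Q(\pi_i\otimes G)$ is a quasi-isomorphism. We obtain operators
$$\epsilon_i=HQ(\phi_i\otimes G)\circ HQ(\pi_i\otimes G)^{-1}\colon H^pQ(G)\to H^{p-1}Q(G),$$
natural in the bounded below complex $G$.

For $i\leq n$, define $s\colon K_n\to\Gamma_i\otimes_SK_n$ by
$$s(w)=u\otimes w+x_i^{-1}v\otimes e_iw.$$
This is a chain map, since
$$ds(w)=v\otimes w+u\otimes dw-x_i^{-1}v\otimes(x_iw-e_i\,dw)=s(dw).$$
Also $(\pi_i\otimes1)s(w)=w$ and $(\phi_i\otimes1)s(w)=\theta_iw$. Hence, for $i\leq n$, the operator $\epsilon_i$ on $H^*Q(K_n\otimes_SG)$ is multiplication by $\theta_i$.

An element of $T(Q(G))$ is represented, at some stage $r$ of the direct system, by a class $z\in H^pQ(K_m\otimes_SG)$ for some $m$ and $p$. For $n>\max(m,r)$, let $\iota$ be the map induced by $K_m\subseteq K_n$. All the operators $\epsilon_i$ are defined on $H^*Q(K_m\otimes_SG)$, including those with $i>m$. By naturality,
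$$\theta_n\cdots\theta_{r+1}\,\iota(z)=\iota(\epsilon_n\cdots\epsilon_{r+1}z).$$
The class $\epsilon_n\cdots\epsilon_{r+1}z$ has degree $p-n+r$ in the fixed bounded below complex $Q(K_m\otimes_SG)$. So it is zero for large $n$.
\end{proof}

\subsection{A test functor on a non-quasi-compact scheme}

Let $X'$ be the open subscheme $\bigcup_iD(x_i)$ of $\Spec S$. For an $S$-module or a complex of $S$-modules $C$, write $\widetilde{C}$ for the associated quasi-coherent sheaf or complex on $X'$.

\begin{proposition}\label{prop-test}
There is a test functor $h$ on $\Ch(\Qcoh(X'))$ such that $h(\widetilde{C})\cong T(C)$ for every complex $C$ of $S$-modules.
\end{proposition}

\begin{proof}
For $M\in\Qcoh(X')$, consider the \v{C}ech complex with terms
$$\Cech^q(M)=\prod_{i_0<\dots<i_q}M\bigl(D(x_{i_0}\cdots x_{i_q})\bigr).$$
Each $\Cech^q$ is exact and $S$-linear. For a complex $G$, let $\Cech(G)$ be the \emph{direct sum} totalization of $\Cech^\bullet(G^\bullet)$, so that
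\begin{equation}\label{eq-truncation}
\Cech(G)=\varinjlim_r\Cech(\sigma_{\geq-r}G).
\end{equation}
Put $h(G)=T(\Cech(G))$. Since $\Cech$ preserves short exact sequences and homotopies, $h$ has long exact sequences and vanishes on disks.

Suppose that $x_i$ acts invertibly on $M$. Then $M(V)=M(V\cap D(x_i))$ for each affine open $V$. So $\Cech(M)$ is the \v{C}ech complex of $M|_{D(x_i)}$ for a covering that has $D(x_i)$ itself as a member. Consequently,
\begin{equation}\label{eq-local}
M(D(x_i))\to\Cech(M)\quad\text{is a quasi-isomorphism.}
\end{equation}

Fix a directed set, and let $\class{A}$ be the category of direct systems $(M_\lambda)$ in $\Qcoh(X')$ indexed by it. Define
$$Q^\bullet((M_\lambda))=\Cone\Bigl(\varinjlim\Cech(M_\lambda)\to\Cech(\varinjlim M_\lambda)\Bigr).$$
Sections over the affine set $D(x_i)$ commute with direct limits. So by~\eqref{eq-local}, this complex is acyclic whenever $x_i$ acts invertibly on the system. Lemma~\ref{lemma-nilpotence} now shows that $\varinjlim h(G_\lambda)\to h(\varinjlim G_\lambda)$ is an isomorphism for every uniformly bounded below direct system of complexes. By~\eqref{eq-truncation}, and since $T$ commutes with direct limits, the same holds for every direct system. Thus $h$ is a test functor.

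Next take $\class{A}=\Mod(S)$ and $Q^\bullet(M)=\Cone(M\to\Cech(\widetilde{M}))$. Again~\eqref{eq-local} verifies the hypothesis of Lemma~\ref{lemma-nilpotence}. So $T(C)\to h(\widetilde{C})$ is an isomorphism for bounded below $C$, and then for all $C$ by~\eqref{eq-truncation}.
\end{proof}

\subsection{The Koszul complex on infinite-dimensional projective space}

On $\mathbb{P}^\infty_k=\Proj R$, the Koszul complex of the coordinates is a complex of flat sheaves
$$\class{K}=\Bigl(\cdots\to\bigoplus_{i<j}\OO(-2)\,e_ie_j\to\bigoplus_i\OO(-1)\,e_i\to\OO\to0\Bigr).$$
We use the same symbol for its pullback to the punctured affine space $\bigcup_iD(x_i)\subseteq\Spec R$. Both schemes are separated and are countable unions of affine open sets. Where $x_i\neq0$, multiplication by $x_i^{-1}e_i$ contracts $\class{K}$. So $\class{K}$ is pure acyclic, and in particular K-flat.

\begin{theorem}\label{theorem-qcoh}
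Let $k$ be a nonzero ring, and let $X$ be $\mathbb{P}^\infty_k$ or the punctured affine space above. There is a pure acyclic complex $Y$ of pure injective quasi-coherent sheaves on $X$ with the following properties.
\begin{enumerate}
\item $Y$ is not contractible, so $\Qcoh(X)$ does not satisfy pure periodicity.
\item $Y\notin\class{KF}^\perp$, so $(\class{KF},\exPI)$ is not a cotorsion pair in $\Ch(\Qcoh(X))_\otimes$.
\item Some cycle of $Y$ is not cotorsion, so $\Qcoh(X)$ does not satisfy cotorsion periodicity.
\end{enumerate}
Moreover, on the separated scheme $X'$, the complex $\widetilde{K}$ of free sheaves is locally contractible but is not coacyclic in $\Qcoh(X')$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-test} and Lemma~\ref{lemma-nonzero}, $h(\widetilde{K})\cong T(K)\neq0$. So $\widetilde{K}$ is not coacyclic. It is the pullback of $\class{K}$ along the canonical morphism $f\colon X'\to X$, so it is locally contractible.

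The functor $f^*$ preserves disks, direct limits and pure exact sequences. By Theorem~\ref{theorem-EGO}, it carries the class $\class{W}_\otimes$ on $X$ into the coacyclic complexes on $X'$. Hence $\class{K}\notin\class{W}_\otimes$.

Choose a degreewise pure sequence $0\to\class{K}\to Y\to W\to0$ with $Y\in\dwPI$ and $W\in\class{W}_\otimes$. Then $Y$ is pure acyclic. In $K(\Qcoh(X))/\class{W}_\otimes$, the map $\class{K}\to Y$ is an isomorphism between nonzero objects. It is therefore not null homotopic, which proves (1) and (2).

Suppose that all cycles of $Y$ were cotorsion. Then $\homc(F,Y)$ would be acyclic for each flat $F$, and so would be each $\homc(\sigma_{\geq-r}\class{K},Y)$. The limit $\homc(\class{K},Y)$ of this surjective tower would then be acyclic, contrary to what we just showed. This proves (3).
\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{theorem-qcoh} is different from the one in Theorem~\ref{theorem-main}. In $\Mod(\OO)$, a locally contractible complex $G$ always lies in $\class{W}_\otimes$. Indeed, if $Y$ is a complex of pure injective $\OO$-modules, then the sheaf Hom complex from $G$ to $Y$ has flasque components, by the argument of Lemma~\ref{lemma-PI-flasque}. It is locally contractible, so its global sections are acyclic by Lemma~\ref{lemma-flasque}.

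Two cases are not settled here. We do not know whether coherence is needed for the implication (1)$\implies$(6) of Theorem~\ref{theorem-main}, or whether quasi-coherent periodicity can fail on a locally noetherian scheme.
\end{remark}

\end{document}
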